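# Optimal Dynamical Decoupling of Non-Stationary Telegraph Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adaptive pulse timing has recently been reported to protect a qubit from random telegraph noise better than periodic dynamical decoupling. We determine the best protection possible with $N$ instantaneous operations on the qubit, including measurements whose outcomes steer all later operations. The coupling $v(t)$ and the switching rate $\kappa(t)$ may have any strength and time dependence. We prove that the entanglement preserved by any such protocol is bounded, at all times simultaneously, by the mean coherence of a fixed mixture of sequences of at most $N$ $\pi$ pulses. A recursion in one time variable then gives the exact maximum of the time-integrated coherence and a sequence attaining it. For stationary noise and unlimited storage time, the maximum is $(N^2/2\kappa v^2)^{1/3}+O(1)$. For smooth drift and fixed storage time, an explicit trigger rule is asymptotically optimal. The asymptotic losses of periodic decoupling and of ideal predictive decoupling with a constant threshold can exceed the optimum by arbitrarily large factors.

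## I. Introduction

A quantum memory is useful only while it retains phase coherence, and in solid-state devices this time is often limited by fluctuations of the qubit frequency. Dynamical decoupling (DD) counters such fluctuations with pulses that reverse the accumulated phase [1]. Since the number of pulses is limited in practice, their placement matters.

A standard model of this dephasing is random telegraph noise (RTN), produced by a defect that jumps between two states [2]. For stationary RTN, the response to regular pulse trains is known exactly [3,4], and common sequences have been compared for the protection of coherence [5] and entanglement [6]. Chen and Liu proved that the Carr–Purcell–Meiboom–Gill (CPMG) sequence maximizes the final coherence among $\pi$-pulse sequences, for stationary noise in the short-time limit [7]. Theirs is the closest optimality theorem known to us.

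More flexible strategies have also been developed. These include control methods for non-stationary Gaussian noise [8], numerical optimization of multi-time interventions [9], and sequences optimized to refocus at intermediate times [10]. Feedback through an auxiliary qubit has been combined with DD [11], and a spectator qubit can be used to track RTN [12].

Most recently, Abu-Nada, Banerjee and Wu proposed applying a pulse whenever a neural network forecasts a drop in coherence larger than a fixed threshold [13]. In simulations of stationary and drifting RTN, they found gains of up to 22.9% in time-integrated coherence over the periodic sequences tested. Their work leaves open how large the gain can be, which protocol attains it, and whether measurements within a single run would increase it.

Here we answer all three questions, without a short-time or weak-coupling approximation. We first show that the effect of any operation on the qubit is bounded by that of resetting a single angle. We then show that $N$ resets never do better than $N$ suitably timed $\pi$ pulses. Together these facts give the exact optimum over all feedback protocols. All results are analytical.

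Section II sets up the noise model and Sec. III the control protocols. Section IV reduces feedback to pulse timing. Section V derives the optimum and compares it with periodic and predictive DD, and Sec. VI concludes.

## II. Theoretical Framework and Noise Model

### A. Non-stationary random telegraph noise

In the frame rotating at the qubit frequency, the Hamiltonian is

$$H(t)=v(t)\chi(t)\sigma_z .\tag{1}$$

The fluctuator $\chi=\pm1$ starts from the uniform distribution and flips at rate $\kappa(t)\ge0$. Unless stated otherwise, $v$ and $\kappa$ are arbitrary bounded, piecewise continuous functions on $[0,T]$. This covers the Markovian and non-Markovian regimes and both drift profiles of Ref. [13].

Let $\rho_\pm(t)$ be the state conditioned on $\chi(t)=\pm1$, multiplied by the probability of that event. The pair obeys the stochastic Liouville equation [14]

$$\dot\rho_\pm=\mp iv\,[\sigma_z,\rho_\pm]+\kappa\,(\rho_\mp-\rho_\pm),\tag{2}$$

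and the physical state is $\rho_++\rho_-$.

### B. Bloch dynamics in polar form

Prepare the qubit in $|+\rangle$, and put $X=\langle\sigma_x\rangle$ and $y=\langle\chi\sigma_y\rangle$. Equation (2) gives

$$\dot X=-2vy,\qquad \dot y=2vX-2\kappa y,\tag{3}$$

with initial vector $e=(1,0)$. We write $M(t,s)$ for the $2\times2$ propagator of Eq. (3). A $\pi$ pulse about $x$ sends $y$ to $-y$.

For smooth $v>0$, eliminating $y$ gives $\ddot X+(2\kappa-\dot v/v)\dot X+4v^2X=0$. The phenomenological equation of Ref. [13] omits the term $\dot v/v$. We use the exact dynamics.

With $(X,y)=r(\cos\theta,\sin\theta)$, Eq. (3) becomes

$$\dot\theta=2v-\kappa\sin2\theta,\qquad \dot r=-2\kappa r\sin^2\theta .\tag{4}$$

A pulse sends $\theta$ to $-\theta$, so $f=\sin^2\theta$ is continuous through pulses. Moreover,

$$|X(t)|=\sqrt{1-f(t)}\,\exp\Big[-2\int_0^t\kappa(u)f(u)\,du\Big].\tag{5}$$

A protocol with smaller $f$ at all times therefore has larger coherence at all times.

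## III. Dynamical Decoupling and Feedback Control

### A. Periodic and predictive dynamical decoupling

A *$\pi$ sequence* is a deterministic list of times at which ideal $\pi$ pulses are applied. Following Ref. [13], we score it by the integrated coherence

$$\mathcal A=\int_0^T|X(t)|\,dt .\tag{6}$$

Periodic sequences have $t_j=(j-\alpha)T/N$ with $0\le\alpha\le1$. Reference [13] uses $\alpha=0$, and CPMG has $\alpha=1/2$.

We also consider trigger rules, which apply a pulse whenever

$$-\dot X(t)\ \text{ reaches }\ \epsilon E(t),\tag{7}$$

where $E(t)>0$ is the shape of the threshold. The rule of Ref. [13], with a perfect forecast and a vanishing time step, is the case of constant $E$. Since $X(t)$ is an ensemble average, any deterministic predictor driven by it produces a $\pi$ sequence, whatever its accuracy.

### B. General feedback protocols

An *intervention* is an instantaneous operation on the qubit with finitely many Kraus operators $Q_k$, where $\sum_kQ_k^\dagger Q_k=I$. The outcome $k$ is recorded. Arbitrary rotations, random choices, and weak or projective measurements are all included.

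A *feedback protocol* makes at most $N$ interventions in each run. The time and the Kraus operators of each may depend on the record $h$ of earlier outcomes, and on the entire functions $v$ and $\kappa$. Only classical information is kept outside the qubit between interventions.

Such a protocol could keep $\langle\sigma_x\rangle$ large simply by preparing $|+\rangle$ again, which stores nothing. We therefore let the qubit start in $|\Phi\rangle=(|00\rangle+|11\rangle)/\sqrt2$ with an untouched reference, and measure

$$\mathcal C(t)=\sum_h C\big(\rho_h(t)\big).\tag{8}$$

Here $C$ is the concurrence [15], $\rho_h$ is the unnormalized state with record $h$, and the sum runs over the records that can be current at time $t$.

Extended homogeneously to unnormalized states, $C$ is continuous and subadditive, and it vanishes on separable states. In particular, discarding part of the record cannot increase $\mathcal C$.

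For a $\pi$ sequence the channel is pure dephasing with factor $X(t)$, up to a known flip, so $\mathcal C(t)=|X(t)|$. Thus $\mathcal A=\int_0^T\mathcal C\,dt$ extends Eq. (6). We write $\mathcal A_N^*$ for its supremum over all feedback protocols.

## IV. Reduction of Feedback to Pulse Timing

### A. Replacing resets by pulses

A *reset path* starts at $r=1$, $\theta=0$ and follows Eq. (4), except at times $t_1\le\dots\le t_N$. At these times $\theta$ is set to any value we like, while $r$ is unchanged. Paths are taken right-continuous, and Eq. (5) still holds. Every $\pi$ sequence is a reset path. We now show that the extra freedom gains nothing.

Fix a reset path. Let $\theta_j$ be the solution of the angle equation passing through the value chosen at the $j$th reset, extended forward and backward to all of $[0,T]$. Put $f_j=\sin^2\theta_j$. Let $F_j$ be the function $\sin^2\theta$ of the path that makes only the first $j$ resets. Then $F_j=F_{j-1}$ before $t_j$, and $F_j=f_j$ from $t_j$ on.

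We construct by induction a sequence of at most $j$ pulses whose function $g_j=\sin^2\theta$ satisfies $g_j\le F_j$ on $[0,T]$. Free evolution gives $g_0=F_0$. Given $g=g_{j-1}$, which is continuous, there are two cases.

1. Suppose $g(t_j)>f_j(t_j)$. Since $g(0)=0\le f_j(0)$, there is a last time $u<t_j$ with $g(u)=f_j(u)$. On $[u,t_j]$ we have $f_j\le g\le F_{j-1}$.
2. Suppose $g(t_j)\le f_j(t_j)$. Let $u$ be the first time in $[t_j,T]$ with $g(u)=f_j(u)$, so that $g\le f_j$ on $[t_j,u]$. If there is no such time, $g_j=g$ already works.

In both cases let $g_j$ equal $g$ up to $u$ and $f_j$ afterwards. Then $g_j\le F_j$ everywhere.

To realize $g_j$, keep the pulses before $u$ and discard the others. At time $u$ the angle equals $\theta_j(u)$ or $-\theta_j(u)$ modulo $\pi$. In the second case apply one pulse. The angle equation has period $\pi$, so $\sin^2\theta=f_j$ from then on. This completes the induction, and Eq. (5) gives the following.

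**Splicing property.** *For every reset path with at most $N$ resets, there is a sequence of at most $N$ $\pi$ pulses whose $|X(t)|$ is at least as large for all $t\in[0,T]$.*

### B. Isolating the entangled part of the state

Measurements take the state out of the plane described by Eq. (3). To return to that plane, we split each conditional state into a pure part and a separable part, as in the decomposition of Lewenstein and Sanpera [16].

For a $2\times2$ matrix $K$, put

$$[K]=\tfrac12(K\otimes I)|\Phi\rangle\langle\Phi|(K\otimes I)^\dagger .$$

Its concurrence is $|\det K|/2$ [15,17]. A *certificate* for $(\rho_+,\rho_-)$ is a pair $(K_+,K_-)$ such that

$$\det K_+=\det K_-=d\ge0,\qquad \rho_\pm-[K_\pm]\ \text{ are positive and separable}.$$

The initial state has the certificate $(I,I)$.

Certificates survive limits. We have $\operatorname{tr}K_\pm^\dagger K_\pm\le4\operatorname{tr}\rho_\pm$, and the separable cone is closed. Hence, if certified states converge, a subsequence of their certificates converges to a certificate of the limit.

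With $\operatorname{adj}$ denoting the adjugate, we assign to each certificate a vector $p\in\mathbb R^4$ by

$$Z=K_+\operatorname{adj}K_-=z_0I-i(z_1\sigma_x+z_2\sigma_y+z_3\sigma_z),\qquad p_\mu=\operatorname{Re}z_\mu .\tag{9}$$

Initially $p=(1,0,0,0)$. The quantities $p_0$ and $|p|$ will play the roles of $X$ and $r$.

Call a pair *generic* if $d>0$ and $K_+K_-^{-1}$ is diagonalizable. Generic pairs are dense among pairs with $d>0$. Diagonalizing $K_+K_-^{-1}$ gives the normal form

$$K_\pm=S\,e^{\pm w\sigma_z/2}S',\qquad \det S=1,\quad\det S'=d,\quad w=\eta+i\varphi,\tag{10}$$

and therefore

$$Z=d\,\big(\cosh w\;I+\sinh w\;S\sigma_zS^{-1}\big).\tag{11}$$

The vectors $|u_j\rangle=2^{-1/2}(S|j\rangle\langle j|S'\otimes I)|\Phi\rangle$, $j=0,1$, are product vectors. In terms of the operators $|u_i\rangle\langle u_j|$, the state $[K_\pm]$ has the coefficient matrix

$$\begin{pmatrix}e^{\pm\eta}&e^{\pm i\varphi}\\ e^{\mp i\varphi}&e^{\mp\eta}\end{pmatrix}.\tag{12}$$

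Any nonnegative diagonal coefficient matrix describes a separable state.

The sum $[K_+]+[K_-]$ has diagonal entries $2\cosh\eta$ and off-diagonal entries $2\cos\varphi$. It thus equals $2|\cos\varphi|\,[S\operatorname{diag}(1,\pm1)S']$ plus a separable state, where the sign is that of $\cos\varphi$. Its concurrence is at most $d|\cos\varphi|$, while $p_0=d\cosh\eta\cos\varphi$. By subadditivity,

$$C(\rho_++\rho_-)\le|p_0| .\tag{13}$$

The bound on $C([K_+]+[K_-])$ extends to all pairs with $d>0$ by continuity. For $d=0$ the states are separable. Equation (13) therefore holds for every certificate.

### C. Evolution between interventions

Equation (2) is the sum of a precession term and a switching term. We treat them separately over a short time step.

*Precession.* This step conjugates $\rho_\pm$ by $R^{\pm1}$, where $R=e^{-i\psi\sigma_z/2}$ and $\psi=2\int v\,dt$. The pair $R^{\pm1}K_\pm$ certifies the new state, and $Z$ becomes $RZR$. Hence $(p_0,p_3)$ is rotated by $\psi$, while $p_1$ and $p_2$ are unchanged.

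*Switching.* This step maps $\rho_\pm$ to $\frac{1+\lambda}2\rho_\pm+\frac{1-\lambda}2\rho_\mp$, where $\lambda=e^{-2\int\kappa\,dt}\in(0,1]$. The separable parts stay separable, so it suffices to consider $\rho_\pm=[K_\pm]$.

For a generic pair, define $a,b>0$ and $w'=\eta'+i\varphi'$ by

$$a\,e^{i\varphi'}=\cos\varphi+i\lambda\sin\varphi,\qquad b\,e^{\pm\eta'}=\cosh\eta\pm\lambda\sinh\eta .\tag{14}$$

Then $a\le1\le b$. By Eq. (12), the new states have coefficient matrices

$$a\begin{pmatrix}e^{\pm\eta'}&e^{\pm i\varphi'}\\ e^{\mp i\varphi'}&e^{\mp\eta'}\end{pmatrix}+(b-a)\begin{pmatrix}e^{\pm\eta'}&0\\0&e^{\mp\eta'}\end{pmatrix}.$$

The second term is separable, so $\sqrt a\,S e^{\pm w'\sigma_z/2}S'$ is a certificate. Equation (14) also gives

$$ab\,\operatorname{Re}\cosh w'=\operatorname{Re}\cosh w,\qquad ab\,\sinh w'=\lambda\sinh w .$$

By Eq. (11), the vector of the new certificate is

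$$c\,(p_0,\lambda p_1,\lambda p_2,\lambda p_3),\qquad 0\le c\le1,\tag{15}$$

with $c=1/b$. For a nongeneric pair with $d>0$, a certificate of the form (15) follows by taking limits. For $d=0$ we use the zero certificate and $c=0$.

We now alternate the two steps on a partition of $[s,t]$ and let its mesh tend to zero. The product formula converges to the solution of Eq. (2), and certificates survive limits. The state at time $t$ therefore has a certificate with vector $c\,p(t)$, where $0\le c\le1$ and

$$\dot p_0=-2vp_3,\qquad\dot p_3=2vp_0-2\kappa p_3,\qquad\dot p_{1,2}=-2\kappa p_{1,2}.\tag{16}$$

The first two equations are Eq. (3). Let $n$ be the unit vector along $(p_0,p_3)$ at time $s$, or any unit vector if this pair vanishes. Then, for $t\ge s$,

$$|p_0(t)|\le|p(s)|\,|e\cdot M(t,s)n|,\qquad |p(t)|\le|p(s)|\,|M(t,s)n| .\tag{17}$$

The first inequality follows from linearity. For the second, assume $p\ne0$ and let $\theta$ be the angle of $M(t,s)n$. Since $p_0^2/|p|^2\le\cos^2\theta$,

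$$\frac{d}{dt}\ln|p|=-2\kappa\Big(1-\frac{p_0^2}{|p|^2}\Big)\le-2\kappa\sin^2\theta=\frac{d}{dt}\ln|M(t,s)n| .$$

### D. Interventions and the bound at all times

We first express $|p|$ as a determinant. Equation (9) gives $\sum_\mu z_\mu^2=\det Z=d^2$ and $2\sum_\mu|z_\mu|^2=\operatorname{tr}Z^\dagger Z$. For $2\times2$ matrices, $\det(A+B)=\det A+\det B+\operatorname{tr}(A\operatorname{adj}B)$. Therefore

$$4|p|^2=2d^2+\operatorname{tr}Z^\dagger Z=\det\big(K_+^\dagger K_++K_-^\dagger K_-\big).\tag{18}$$

Consider an intervention, and choose the irrelevant phases of its Kraus operators so that $\det Q_k\ge0$. The pair $(Q_kK_+,Q_kK_-)$ certifies the state with outcome $k$. Call its vector $p^{(k)}$.

The positive matrices in Eq. (18) for the different outcomes sum to the original one. Minkowski's inequality states that $\sqrt{\det(A+B)}\ge\sqrt{\det A}+\sqrt{\det B}$ for positive semidefinite $2\times2$ matrices. It yields

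$$\sum_k|p^{(k)}|\le|p| .\tag{19}$$

We can now attach to each record $h$ a weight $q_h\ge0$ and a reset path, with radius $r_h$ and coherence $X_h$. We maintain two properties at the time $s$ when $h$ is created. Its state has a certificate with $|p|\le q_hr_h(s)$, and its path points along the corresponding direction $n$. The empty record has weight one and the freely evolving path.

While $h$ is current, its conditional states obey Eq. (2), because $\chi$ is a Markov process unaffected by the qubit. Equations (13) and (17) give

$$C\big(\rho_h(t)\big)\le q_h|X_h(t)| .\tag{20}$$

Suppose the next intervention occurs at $t'$. Equations (17) and (19) give certificates for its outcomes with $\sum_k|p^{(k)}|\le q_hr_h(t')$. Since $r_h(t')>0$, we may choose weights

$$q_{hk}\ge|p^{(k)}|/r_h(t'),\qquad\sum_kq_{hk}=q_h .$$

The path of the record $hk$ is that of $h$ with one more reset, at $t'$, to the direction determined by $p^{(k)}$. Both properties then hold for $hk$.

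The weights of the complete records $\ell$ sum to one. Those extending a given record $h$ have total weight $q_h$, and their paths agree with that of $h$ while $h$ is current. Summing Eq. (20) therefore gives $\mathcal C(t)\le\sum_\ell q_\ell|X_\ell(t)|$. Applying the splicing property to each path proves our main result.

**Result 1.** *For every feedback protocol with at most $N$ interventions, there are probabilities $q_\ell$ and $\pi$ sequences with at most $N$ pulses, all independent of $t$, whose coherences $X_\ell$ satisfy*

$$\mathcal C(t)\le\sum_\ell q_\ell\,|X_\ell(t)|\qquad\text{for all }t\in[0,T].\tag{21}$$

In particular, for any distribution of the readout time, a single $\pi$ sequence does at least as well on average as the feedback protocol.

## V. Results

### A. Exact optimum of the integrated coherence

By Result 1 and the splicing property, feedback protocols, $\pi$ sequences and reset paths all have the same optimum. Reset paths are the easiest to optimize, because a reset erases the dependence on the previous angle and the radius only multiplies the future score.

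Let $U_j(s,z)$ be the largest area obtainable on $[s,T]$ from the vector $z$ with $j$ resets. Conditioning on the time of the first reset gives the dynamic programming equations

$$\begin{aligned}
U_0(s,z)&=\int_s^T|e\cdot M(u,s)z|\,du,\\
V_j(s)&=\max_{|z|=1}U_j(s,z),\\
U_{j+1}(s,z)&=\max_{s\le t\le T}\Big\{\int_s^t|e\cdot M(u,s)z|\,du+|M(t,s)z|\,V_j(t)\Big\}.
\end{aligned}\tag{22}$$

The maxima exist by continuity and compactness. Only the function $V_j(t)$ is carried from one stage to the next.

**Result 2.** *For all $v$, $\kappa$, $T$ and $N$, the largest integrated coherence of any feedback protocol is $\mathcal A_N^*=U_N(0,e)$. It is attained by the $\pi$ sequence obtained by splicing a maximizing reset path.*

The recursion can be discretized with a guaranteed error. Restrict the resets to a grid of spacing $\Delta$ containing $0$ and $T$, and to $m\ge2$ equally spaced directions in $[0,\pi)$. Call the resulting value $\hat{\mathcal A}$.

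Delaying each reset to the next grid point, while keeping the solutions $\theta_j$, changes $f$ on a set of length at most $N\Delta$. By Eq. (5), this changes $\mathcal A$ by at most $N\Delta(1+2\kappa_{\max}T)$.

Next, each $U_j(s,\cdot)$ is a seminorm, also on the grid. If its maximum $V$ on the unit circle occurs at $z_*$, its supporting line there gives $U_j(s,z)\ge V|z\cdot z_*|$. Restricting the directions thus costs at most a factor $\cos(\pi/2m)$ per reset. Hence

$$\hat{\mathcal A}\le\mathcal A_N^*\le\frac{\hat{\mathcal A}}{\cos^N(\pi/2m)}+N\Delta(1+2\kappa_{\max}T).\tag{23}$$

Once the free evolution is tabulated, computing $\hat{\mathcal A}$ takes $O(NmT^2/\Delta^2)$ arithmetic operations.

### B. Stationary random telegraph noise

Let $v,\kappa>0$ be constant, and let $T\to\infty$. The $V_j$ are then numbers, and $V_0$ is finite because Eq. (3) is exponentially stable. We have $V_{N-1}\le\mathcal A_N^*\le V_N$, since one reset can be spent at $t=0$. Using Eq. (4), the recursion becomes

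$$V_{j+1}=V_j+G(V_j),\qquad G(V)=\sup_{\tau,\,\theta(0)}\int_0^\tau r\,\big(|\cos\theta|-2\kappa V\sin^2\theta\big)\,dt,\tag{24}$$

with $r(0)=1$. The function $G$ is positive and nonincreasing, so $V_j\to\infty$.

For large $V$, the integrand is positive only in the windows $|\theta|<\beta$ modulo $\pi$, where $\cos\beta=2\kappa V\sin^2\beta$. Thus $\beta=(2\kappa V)^{-1/2}[1+O(1/V)]$.

A trajectory that visits two windows must cross $[\pi/4,3\pi/4]$ modulo $\pi$. This takes a time at least $\pi/(4v+2\kappa)$, during which $r$ decays at a rate at least $\kappa$. Then $r(\tau)\le r_1$ for a constant $r_1<1$. The integral in Eq. (24) is at most $V_0-V(1-r_1)$, which is negative for large $V$.

It therefore suffices to consider one window. The angle crosses it only once, since it obeys an autonomous scalar equation. Using $r\le1$,

$$G(V)\le\int_{-\beta}^{\beta}\frac{\cos\theta-2\kappa V\sin^2\theta}{2v-\kappa\sin2\theta}\,d\theta=\frac{2\beta}{3v}\,[1+O(\beta^2)].$$

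The first-order correction from the denominator is odd and integrates to zero. The trajectory from $-\beta$ to $\beta$ attains this bound up to a factor $1-O(\beta^3)$. It follows that

$$V_{j+1}^{3/2}-V_j^{3/2}=(2\kappa v^2)^{-1/2}+O(1/V_j).$$

Hence $V_j$ grows as $j^{2/3}$, and the error terms sum to $O(j^{1/3})$. Raising the sum to the power $2/3$ gives the following.

**Result 3.** *For fixed $v,\kappa>0$ and unlimited storage time,*

$$\mathcal A_N^*=\Big(\frac{N^2}{2\kappa v^2}\Big)^{1/3}+O(1)\qquad(N\to\infty).\tag{25}$$

The same law holds on both sides of the boundary $2v=\kappa$ between the Markovian and non-Markovian regimes.

### C. Non-stationary random telegraph noise

We now fix $T$, let $v>0$ and $\kappa\ge0$ be continuously differentiable, and study the loss $T-\mathcal A$ for large $N$. Define

$$W(t)=1+4\kappa(t)(T-t).$$

Write $1-|X|=r(1-|\cos\theta|)+(1-r)$ and integrate the last term using Eq. (4). For every $\pi$ sequence,

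$$T-\mathcal A=\int_0^Tr\,\big[1-|\cos\theta|+2\kappa(T-t)\sin^2\theta\big]dt\ \ge\ \frac12\int_0^TrW\sin^2\theta\,dt .\tag{26}$$

The first term of $W$ accounts for dephasing that a pulse can undo. The second accounts for irreversible loss, which lasts for the remaining time $T-t$.

*Lower bound on the loss.* Consider $\pi$ sequences with at most $N$ pulses whose loss tends to zero, and fix $T'<T$. Since $r$ is nonincreasing, $(T-T')[1-r(T')]\le T-\mathcal A$. Thus $r\to1$ uniformly on $[0,T']$, and Eq. (26) gives $\int_0^{T'}f\,dt\to0$.

The functions $f$ have a common Lipschitz constant, so $f\to0$ uniformly on $[0,T']$. On this interval we therefore have $\theta=o(1)$ modulo $\pi$, and $\dot\theta=2v+o(1)$ between pulses.

Divide $[0,T']$ into $m$ equal cells. The pulses cut these into at most $N+m$ pieces. Let $\tau_i$ be the length of piece $i$, and let $\gamma_i=(\min v)^2\min W$, with the minima taken over its cell.

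If $\dot\theta\ge c>0$ on a piece, then $|\theta(t)|\ge c|t-t_0|$, where $t_0$ minimizes $|\theta|$ on that piece. Hence $\int\theta^2dt\ge c^2\tau_i^3/12$. Equation (26) and Hölder's inequality give

$$T-\mathcal A\ \ge\ \frac{1-o(1)}6\sum_i\gamma_i\tau_i^3\ \ge\ \frac{1-o(1)}{6(N+m)^2}\Big(\sum_i\gamma_i^{1/3}\tau_i\Big)^3 .\tag{27}$$

Taking $N\to\infty$, then $m\to\infty$, and then $T'\to T$, we obtain

$$\liminf_{N\to\infty}N^2(T-\mathcal A)\ \ge\ \mathcal L_*=\frac16\Big(\int_0^T(v^2W)^{1/3}dt\Big)^3 .\tag{28}$$

This bound is trivial along subsequences whose loss stays away from zero. By Result 1, it holds for all feedback protocols.

*Loss of a trigger rule.* Let $E>0$ be continuously differentiable, and put $B=E/2v$. Since $-\dot X=2vy$, the rule (7) applies a pulse when $y$ reaches $\epsilon B$.

As long as $|y|\le\epsilon B$, Eq. (3) gives $X=1+O(\epsilon)$ and $\dot y=2v+O(\epsilon)$. For small $\epsilon$ this exceeds $\epsilon|\dot B|$, so $y$ never leaves the band $|y|\le\epsilon B$. It sweeps from the lower edge to the upper edge between consecutive pulses.

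Each sweep lasts $\epsilon B/v$, and the mean of $y^2$ over it is $\epsilon^2B^2/3$, both up to factors $1+O(\epsilon)$. The two incomplete sweeps at the ends contribute $O(\epsilon^3)$ to the loss. Since $r=1-O(\epsilon^2)$, the identity in Eq. (26) gives the pulse number and the loss as

$$N=\frac1\epsilon\int_0^T\frac vB\,dt+O(1),\qquad T-\mathcal A=\frac{\epsilon^2}6\int_0^TWB^2dt+O(\epsilon^3).$$

Consequently,

$$N^2(T-\mathcal A)\ \longrightarrow\ \mathcal L[E]=\frac16\Big(\int_0^T\frac{v^2}E\,dt\Big)^2\int_0^T\frac{WE^2}{v^2}\,dt .\tag{29}$$

For $E=(v^4/W)^{1/3}$, both integrands equal $(v^2W)^{1/3}$, so $\mathcal L[E]=\mathcal L_*$. Any large budget can be met from below, to within $O(1)$ pulses, by the choice of $\epsilon$.

**Result 4.** *For fixed $T$ and continuously differentiable $v>0$ and $\kappa\ge0$,*

$$\mathcal A_N^*=T-\frac{1+o(1)}{6N^2}\Big(\int_0^T\big\{v(t)^2[1+4\kappa(t)(T-t)]\big\}^{1/3}dt\Big)^3 .\tag{30}$$

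*This asymptotic value is attained by the trigger rule (7) with*

$$E(t)=\Big[\frac{v(t)^4}{1+4\kappa(t)(T-t)}\Big]^{1/3}.\tag{31}$$

The rule uses the present slope of the coherence, the present noise parameters and the remaining time. The future of the noise enters only through the single number $\epsilon$, and only if the pulse count is prescribed in advance.

### D. Quantifying the improvement

For a periodic sequence, all but at most two pieces in each cell have length $T/N$. The first inequality in Eq. (27) then gives $\liminf N^2(T-\mathcal A)\ge\mathcal L_{\rm per}$. For predictive DD with a constant threshold, Eq. (29) gives the limit $\mathcal L_{\rm pred}$. The two coefficients are

$$\mathcal L_{\rm per}=\frac{T^2}6\int_0^Tv^2W\,dt,\qquad \mathcal L_{\rm pred}=\frac16\Big(\int_0^Tv^2dt\Big)^2\int_0^T\frac W{v^2}\,dt .\tag{32}$$

By Hölder's inequality, $\mathcal L_{\rm per}>\mathcal L_*$ unless $v^2W$ is constant, and $\mathcal L_{\rm pred}>\mathcal L_*$ unless $v^4/W$ is constant. The optimal pulse density is proportional to $v^{2/3}W^{1/3}$, whereas a constant threshold produces a density proportional to $v^2$. It therefore responds too strongly to the coupling and ignores both the switching rate and the remaining time.

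For stationary noise,

$$\mathcal L_{\rm per}=\mathcal L_{\rm pred}=\frac{v^2T^3(1+2\kappa T)}6,\qquad \mathcal L_*=\frac{v^2}6\Big[\frac{3\{(1+4\kappa T)^{4/3}-1\}}{16\kappa}\Big]^3 .$$

The ratio $\mathcal L_{\rm pred}/\mathcal L_*$ exceeds one for every $\kappa>0$ and tends to $32/27$ as $\kappa T\to\infty$.

For drifting noise the ratios are unbounded. Take constant $\kappa$ and the Gaussian drift profile of Ref. [13],

$$v(t)=v_0\big[1+A_v\,e^{-(t-T/2)^2/2\sigma^2}\big],$$

with $\sigma=T/A_v$ and $A_v\to\infty$. The function $W$ stays between $1$ and $1+4\kappa T$. The integral of $v^{2/3}$ stays bounded, that of $v^2$ grows in proportion to $A_v$, and that of $v^{-2}$ tends to $T/v_0^2$. Hence

$$\frac{\mathcal L_{\rm per}}{\mathcal L_*}=\Theta(A_v),\qquad\frac{\mathcal L_{\rm pred}}{\mathcal L_*}=\Theta(A_v^2).\tag{33}$$

Here the limit of many pulses is taken first, and the ratios compare losses $T-\mathcal A$. At finite $N$, the sequence of Result 2 does at least as well as both protocols, whatever predictor is used.

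## VI. Conclusion

We have found the largest integrated coherence that $N$ operations can preserve against a telegraph fluctuator with arbitrary time-dependent parameters. A sequence of $\pi$ pulses attains it, and neither general rotations nor measurement feedback can improve on it. The optimum follows from a recursion in one time variable. For many pulses, it is reached by replacing the constant threshold of predictive DD with Eq. (31).

The analysis assumes one symmetric fluctuator and ideal instantaneous operations. It does not cover continuous driving, auxiliary quantum memories or a separate noise sensor. The upper bounds apply whether or not the controller knows $v(t)$ and $\kappa(t)$, whereas the optimal sequences use these functions. Within this model, learning can therefore help only by estimating them. Extensions to several fluctuators and to unequal switching rates remain open.
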